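\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof of the $C^m$ Whitney Extension Theorem for Horizontal
Curves in Free Step $2$ Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shibahara's $C^m$ Whitney extension theorem for
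horizontal curves in the free step~$2$ Carnot groups $\G_r$, for all $r\geq 2$
and $m\geq 1$. The generalized $A/V$ condition is rewritten in a dual form,
which lets us correct all vertical areas at once by solving one linear equation
and adding small loops. The only extension result used is Whitney's classical
theorem.
\end{abstract}

\section{Introduction}

Suppose that the values of a function and of its first $m$ derivatives are
prescribed on a compact set $K\subseteq\R$. Whitney \cite{W} showed that these
data come from a function in $C^m(\R)$ exactly when they are consistent with
Taylor's theorem, see Theorem~\ref{whitney}.

For curves in a Carnot group one also asks that the extension be horizontal.
For $m=1$, Zimmerman \cite{Z} solved this problem in the Heisenberg group, and
Juillet and Sigalotti \cite{JS} proved that the $C^1$ extension property of a
Carnot group is equivalent to pliability. Such theorems are closely tied to
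Lusin approximation of horizontal curves, see \cite{LS}, \cite{JS} and
\cite{CPS}.

For general $m$, Pinamonti, Speight and Zimmerman \cite{PSZ} settled the case of
the Heisenberg group. Besides Whitney's conditions and the differentiated
horizontality equation, they need an $A/V$ condition, which compares an area
discrepancy with a velocity. Shibahara \cite{Sh} showed that in the free
step~$2$ group $\G_r$ it is not enough to impose this condition in each vertical
coordinate separately. He introduced the generalized $A/V$ condition and proved
that it gives a characterization, see Theorem~\ref{main}. His proof of
sufficiency treats $\G_3$ in three cases and then proceeds by induction on $r$,
with two further cases. The areas are corrected one at a time, and an ordering
of the coordinates, bounds on Gram--Schmidt coefficients and a system of
subintervals keep each correction from spoiling the previous ones.

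The purpose of this paper is to prove the same theorem without these devices.
We view the vertical areas as one skew-symmetric matrix and test it against
arbitrary skew-symmetric matrices $\lambda$. Gaussian elimination shows that the
resulting dual $A/V$ condition is equivalent to Shibahara's
(Proposition~\ref{dual}). In the dual form, the Riesz representation theorem
directly produces a perturbation which corrects all areas up to a small error
(Lemma~\ref{linear}). Loops then remove the error exactly (Lemma~\ref{loops}).
The construction is the same for all $r$ and for all components of the
complement of $K$, short or long. It also applies to step~$2$ groups that are not
free (Remark~\ref{general}).

Several ingredients come from earlier work. The scheme of extending the
horizontal components, perturbing them off $K$ and lifting is that of
\cite{PSZ}, as is the use of both linear and quadratic contributions to the
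area. Lemma~\ref{compare} is a matrix version of estimates in \cite{PSZ} and
\cite{Sh}. In Lemma~\ref{loops}, the use of one loop for each coordinate plane
is familiar from \cite{LS}, and the dimension count is adapted from
\cite[Proof of Proposition~5.3]{Sh}. Lemma~\ref{linear} is a regularized form of
the Gramian method of linear control theory \cite[Chapter~1]{Co}, and the
elimination in Proposition~\ref{dual} is the standard one for skew-symmetric
matrices, see \cite{Bu}. Our contribution is the dual form of the condition and
its use to correct the areas simultaneously.

Section~\ref{prelim} fixes notation. Section~\ref{necessity} states the theorem,
derives the dual condition and proves necessity. Section~\ref{sufficiency}
proves sufficiency.

\section{Preliminaries}\label{prelim}

Throughout, $r\geq 2$ and $m\geq 1$ are integers and $K\subseteq\R$ is compact
and nonempty. The letter $C$ denotes constants depending only on $r$ and $m$. We
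write $\|\phi\|_{C^m}:=\max_{0\leq k\leq m}\sup|D^k\phi|$.

\subsection{Whitney's Theorem}

\begin{definition}
A \emph{jet} of order $m$ on $K$ is a family $F=(F^k)_{k=0}^m$ of continuous
maps from $K$ to a Euclidean space. We write $F(a)$ for $F^0(a)$, and for
$a\in K$ we set
\[
T_aF(t):=\sum_{k=0}^m\frac{F^k(a)}{k!}(t-a)^k .
\]
The jet is a \emph{Whitney field of class $C^m$} if, for $0\leq k\leq m$, we
have $F^k(b)-D^kT_aF(b)=o(|b-a|^{m-k})$ uniformly as $|b-a|\to0$ with
$a,b\in K$. A $C^m$ map $f$ on $\R$ \emph{extends} $F$ if $D^kf|_K=F^k$ for
$0\leq k\leq m$.
\end{definition}

\begin{theorem}[Whitney \cite{W}]\label{whitney}
A jet of order $m$ on $K$ is extended by a $C^m$ map on $\R$ if and only if it
is a Whitney field of class $C^m$.
\end{theorem}

\subsection{The Groups $\G_r$ in Matrix Notation}

Let $W$ be the space of real skew-symmetric $r\times r$ matrices, with inner
product $\langle\lambda,\mu\rangle:=\sum_{j<i}\lambda_{ij}\mu_{ij}$ and norm
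$|\lambda|$. For $x,y\in\R^r$ define $x\wedge y\in W$ by
$(x\wedge y)_{ij}:=x_iy_j-x_jy_i$. For $\lambda\in W$ and $z\in\R^r$ we have
\begin{equation}\label{algebra}
\langle\lambda,x\wedge y\rangle=x\cdot\lambda y,\qquad
(x\wedge y)z=(y\cdot z)x-(x\cdot z)y,\qquad |x\wedge y|\leq|x||y|.
\end{equation}

\begin{definition}
The \emph{free step $2$ Carnot group} $\G_r$ is $\R^r\times W$ with the product
\begin{equation}\label{law}
(x,\lambda)(y,\mu):=\big(x+y,\ \lambda+\mu+\tfrac12\,x\wedge y\big).
\end{equation}
A $C^1$ curve $(f,h)\colon\R\to\G_r$ is \emph{horizontal} if
$h'=\frac12 f\wedge f'$.
\end{definition}

The entries $x_i$ and $\lambda_{ij}$, $j<i$, are the coordinates used in
\cite{Sh}, and in these coordinates the horizontality equation reads
$h_{ij}'=\frac12(f_if_j'-f_i'f_j)$. For a $C^1$ curve $f$ in $\R^r$, its matrix
of signed areas is
\[
S_a^b(f):=\frac12\int_a^b f\wedge f' .
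\]
It is unchanged by increasing reparametrizations. We abbreviate $S_0^1$ to $S$.
Integration by parts gives
\begin{equation}\label{expand}
S_a^b(f+\phi)=S_a^b(f)+\int_a^b\phi\wedge f'+S_a^b(\phi)
+\tfrac12\big[f\wedge\phi\big]_a^b .
\end{equation}

\section{Necessity}\label{necessity}

From now on $F$ and $H$ are jets of order $m$ on $K$, with values in $\R^r$ and
$W$ respectively. Thus $F$ collects the jets $F_i$ of \cite{Sh} and $H$ collects
the jets $F_{ij}$. We write $T_a:=T_aF$. For a quantity $Q(a,b)\geq0$ defined for
$a<b$ in $K$, the notation $Q(a,b)\to0$ means that for every $\eps>0$ there is
$\delta>0$ such that $Q(a,b)\leq\eps$ whenever $b-a<\delta$.

\subsection{Shibahara's Generalized $A/V$ Condition}

For $a<b$ in $K$, the area discrepancy is the matrix
\begin{equation}\label{A}
A(a,b):=H(b)-H(a)-S_a^b(T_a)-\tfrac12F(a)\wedge\big(F(b)-T_a(b)\big)\in W .
\end{equation}
Let $e_1,\dots,e_r$ be the standard basis of $\R^r$. For $M\geq1$, call $(u,v)$
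an \emph{$M$-pair} if, for some $j<i$,
\[
u=e_i-\sum_{k\neq i,j}\tilde c_ke_k,\qquad v=e_j-\sum_{k\neq i,j}c_ke_k,
\qquad c_k,\tilde c_k\in[-M,M].
\]
The velocity of such a pair is
\[
V_{u,v}(a,b):=(b-a)^{2m}+(b-a)^m\int_a^b\big(|u\cdot T_a'|+|v\cdot T_a'|\big).
\]

\begin{definition}\label{gav}
The jets $F,H$ satisfy the \emph{generalized $A/V$ condition} if, for every
$M\geq1$,
\[
\sup_{M\text{-pairs }(u,v)}\frac{|u\cdot A(a,b)v|}{V_{u,v}(a,b)}\to0 .
\]
\end{definition}

\begin{remark}
This is \cite[Definition~6.1]{Sh}. Indeed, with all summation indices outside
$\{i,j\}$,
\[
u\cdot Av=A_{ij}-\sum_k\tilde c_kA_{kj}-\sum_kc_kA_{ik}
+\sum_{k>n}(c_n\tilde c_k-\tilde c_nc_k)A_{kn},
\]
which is the quantity $E_{ij}(a,b,c,\tilde c)$ of that paper, and the integral
in $V_{u,v}$ is its $\Delta_i+\Delta_j$. The numerator is taken in absolute
value, as in \cite[Definition~4.1 and Section~7]{Sh}. One may also admit $b<a$,
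using $|b-a|$ and unoriented integrals in the velocities. The proofs in this
section do not use the order of $a$ and $b$, and Section~\ref{sufficiency} needs
only $a<b$.
\end{remark}

\subsection{The Main Theorem}

\begin{theorem}[Shibahara {\cite[Theorem~6.3]{Sh}}]\label{main}
There is a $C^m$ horizontal curve $(f,h)\colon\R\to\G_r$ such that $f$ extends
$F$ and $h$ extends $H$ if and only if
\begin{enumerate}
\item $F$ and $H$ are Whitney fields of class $C^m$,
\item on $K$ we have, for $1\leq k\leq m$,
\begin{equation}\label{leibniz}
H^k=\frac12\sum_{l=0}^{k-1}\binom{k-1}{l}F^l\wedge F^{k-l},
\end{equation}
\item $F$ and $H$ satisfy the generalized $A/V$ condition.
\end{enumerate}
\end{theorem}

For $r=2$ this is the theorem of \cite{PSZ} in the first Heisenberg group.

\subsection{The Dual $A/V$ Condition}

For $a<b$ in $K$ and $\lambda,B\in W$, set
\[
V_\lambda(a,b):=|\lambda|(b-a)^{2m}+(b-a)^m\int_a^b|\lambda T_a'|,
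\qquad
\|B\|_{a,b}:=\sup_{\lambda\neq0}\frac{|\langle\lambda,B\rangle|}{V_\lambda(a,b)} .
\]
Then $\lambda\mapsto V_\lambda(a,b)$ is a norm on $W$, and $\|\cdot\|_{a,b}$ is
its dual norm.

\begin{proposition}\label{dual}
The generalized $A/V$ condition holds if and only if $\|A(a,b)\|_{a,b}\to0$.
\end{proposition}

\begin{proof}
Fix $a<b$ in $K$ and omit them from the notation. An $M$-pair has
$|u|,|v|\leq M\sqrt r$, so \eqref{algebra} gives
\begin{equation}\label{easy}
\langle u\wedge v,A\rangle=u\cdot Av,\qquad V_{u\wedge v}\leq rM^2\,V_{u,v}.
\end{equation}
Hence $|u\cdot Av|/V_{u,v}\leq rM^2\|A\|_{a,b}$, which proves one implication.

For the other, suppose that $|u\cdot Av|\leq\eps V_{u,v}$ for all $1$-pairs. We
show that $\|A\|_{a,b}\leq C\eps$. Given $\lambda\neq0$ in $W$, choose an entry
$\tau=\lambda_{ij}$, $j<i$, of largest absolute value, and set
\[
u:=\lambda e_j/\tau,\qquad v:=-\lambda e_i/\tau,\qquad
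\tilde\lambda:=\lambda-\tau\,u\wedge v .
\]
Then $(u,v)$ is a $1$-pair. Since $|\tau|\leq|\lambda|$,
$\tau u\cdot x=-(\lambda x)_j$ and $\tau v\cdot x=(\lambda x)_i$ for all
$x\in\R^r$, we have $|\tau|V_{u,v}\leq2V_\lambda$. With \eqref{easy} this yields
\begin{equation}\label{step}
|\langle\lambda,A\rangle|\leq2\eps V_\lambda+|\langle\tilde\lambda,A\rangle|,
\qquad V_{\tilde\lambda}\leq(1+2r)V_\lambda .
\end{equation}
The $k$-th column of $\tilde\lambda$ is $\lambda e_k-\tau(v_ku-u_kv)$. It
vanishes for $k=i$ and $k=j$. It also vanishes if $\lambda e_k=0$, because then
$u_k=v_k=0$. So $\tilde\lambda$ has at least two fewer nonzero columns than
$\lambda$. Applying \eqref{step} at most $r/2$ times we reach the zero matrix,
and we obtain $|\langle\lambda,A\rangle|\leq C\eps V_\lambda$.
\end{proof}

\subsection{Horizontal Curves Satisfy the Three Conditions}

Suppose that $f\in C^m(\R,\R^r)$ extends $F$. Let $\omega$ be the modulus of
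continuity of $D^mf$ on $[\min K,\max K]$. For $a<b$ in $K$, the area that $f$
fails to produce is
\[
\cA(a,b):=H(b)-H(a)-S_a^b(f).
\]
With $\ell:=b-a$, Taylor's theorem gives
\begin{equation}\label{taylor}
|f-T_a|\leq\omega(\ell)\ell^m\quad\text{and}\quad
|f'-T_a'|\leq\omega(\ell)\ell^{m-1}\quad\text{on }[a,b].
\end{equation}
The next lemma serves for both directions of the theorem.

\begin{lemma}\label{compare}
If $f\in C^m(\R,\R^r)$ extends $F$, then $\|A(a,b)-\cA(a,b)\|_{a,b}\to0$.
\end{lemma}

\begin{proof}
Put $\rho:=f-T_a$, so that $\rho(a)=0$. By \eqref{A} and \eqref{expand},
\begin{align*}
A(a,b)-\cA(a,b)&=S_a^b(T_a+\rho)-S_a^b(T_a)-\tfrac12T_a(a)\wedge\rho(b)\\
&=\int_a^b\big(\rho-\tfrac12\rho(b)\big)\wedge T_a'+S_a^b(\rho).
\end{align*}
By \eqref{algebra} and \eqref{taylor}, for every $\lambda\in W$,
\[
|\langle\lambda,A(a,b)-\cA(a,b)\rangle|
\leq\tfrac32\omega(\ell)\ell^m\int_a^b|\lambda T_a'|
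+\tfrac12\omega(\ell)^2|\lambda|\ell^{2m}.
\]
The right side is at most $(2\omega(\ell)+\omega(\ell)^2)V_\lambda(a,b)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
Let $(f,h)$ be a $C^m$ horizontal extension. Condition~1 follows from
Theorem~\ref{whitney}, and Condition~2 from the Leibniz rule applied to
$h'=\frac12f\wedge f'$. Horizontality also gives $\cA(a,b)=0$, so Condition~3
follows from Lemma~\ref{compare} and Proposition~\ref{dual}.
\end{proof}

\section{Sufficiency}\label{sufficiency}

\subsection{Plan of the Proof}

We extend $F$ to a $C^m$ map $f$ and rescale each component of
$[\min K,\max K]\setminus K$ to $[0,1]$. There the missing area is a matrix $B$
which is small, say of size $\eps$, in the dual norm. Its Euclidean norm may be
large.

\textbf{Step 1}: A perturbation of size $O(\eps)$ produces $B$ up to an error of
Euclidean norm $O(\eps)$, through the linear term in \eqref{expand}.

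\textbf{Step 2}: A perturbation of size $O(\sqrt\eps)$ removes this error,
through the quadratic term in \eqref{expand}.

\textbf{Step 3}: We add all the perturbations to $f$ and take the horizontal
lift.

\subsection{Two Ways of Producing Area}

\begin{lemma}\label{linear}
Let $p\colon[0,1]\to\R^r$ be a polynomial of degree less than $m$. Suppose that
$B\in W$ and $\eps\geq0$ satisfy
\begin{equation}\label{hyp}
|\langle\lambda,B\rangle|\leq\eps\Big(|\lambda|+\int_0^1|\lambda p|\Big)
\qquad\text{for all }\lambda\in W .
\end{equation}
Then there is $\phi\in C_c^\infty((0,1),\R^r)$ with
$\|\phi\|_{C^m}\leq C\eps$ and $|B-\int_0^1\phi\wedge p|\leq C\eps$.
\end{lemma}

\begin{proof}
Fix once and for all a nonzero $\theta\in C_c^\infty(0,1)$ with $\theta\geq0$.
The formula
\[
(\lambda,\mu)_p:=\langle\lambda,\mu\rangle+\int_0^1\theta\,(\lambda p)\cdot(\mu p)
\]
defines an inner product on $W$. Hence there is $\mu\in W$ with
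$(\lambda,\mu)_p=\langle\lambda,B\rangle$ for all $\lambda\in W$. Set
$\phi:=\theta\,\mu p$. By \eqref{algebra}, the equation for $\mu$ says that
\[
B=\mu+\int_0^1\phi\wedge p .
\]
It remains to bound $\nu:=|\mu|+\|\mu p\|_{C^m}$, the norm being taken on
$[0,1]$. On the finite-dimensional space of $\R^r$-valued polynomials $q$ of
degree less than $m$, the norms $\|q\|_{C^m}$ and $(\int_0^1\theta|q|^2)^{1/2}$
are equivalent. Therefore, by \eqref{hyp},
\[
\nu^2\leq C(\mu,\mu)_p=C\langle\mu,B\rangle\leq C\eps\nu .
\]
So $\nu\leq C\eps$, and both estimates follow.
\end{proof}

\begin{lemma}\label{loops}
For every $g\in C^1([0,1],\R^r)$ and $R\in W$ there is
$\psi\in C_c^\infty((0,1),\R^r)$ with $S(g+\psi)=S(g)+R$ and
$\|\psi\|_{C^m}\leq C|R|^{1/2}$. The constant does not depend on $g$.
\end{lemma}

\begin{proof}
Fix once and for all functions $\chi_{ij}\in C_c^\infty(0,1)$, $j<i$, with
disjoint supports and $\int_0^1(\chi_{ij}')^2=1$. For $x,y\in\R^r$ and
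$\chi=\chi_{ij}$,
\[
S(\chi'x+\chi y)=\frac12\Big(\int_0^1\big((\chi')^2-\chi\chi''\big)\Big)x\wedge y
=x\wedge y .
\]
Consequently the loop
\[
\Psi:=\sum_{j<i}|R_{ij}|^{1/2}
\big(\operatorname{sgn}(R_{ij})\chi_{ij}'e_i+\chi_{ij}e_j\big)
\]
satisfies $S(\Psi)=R$ and $\|\Psi\|_{C^m}\leq C|R|^{1/2}$.

Let $N:=\dim W+1$ and $\Psi_k(s):=\Psi(Ns-k)$ for $0\leq k<N$, where $\Psi$ is
extended by zero. These loops have disjoint supports in $(0,1)$, and
$S(\Psi_k)=R$. The $N$ elements $\int_0^1\Psi_k\wedge g'$ of $W$ are linearly
dependent. So there are real numbers $\alpha_k$ with $\sum_k\alpha_k^2=1$ such
that $\psi:=\sum_k\alpha_k\Psi_k$ satisfies $\int_0^1\psi\wedge g'=0$. By
\eqref{expand},
\[
S(g+\psi)-S(g)=S(\psi)=\sum_k\alpha_k^2R=R .
\]
Finally, $\|\psi\|_{C^m}\leq N^m\|\Psi\|_{C^m}$.
\end{proof}

\subsection{Construction of the Extension}

\begin{proposition}\label{gap}
Let $f\in C^m(\R,\R^r)$ extend $F$ and let $a<b$ be points of $K$. Put
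$\ell:=b-a$ and $\eps:=\|\cA(a,b)\|_{a,b}+\omega(\ell)$. Then there is
$\Phi\in C_c^\infty((a,b),\R^r)$ such that
\[
S_a^b(f+\Phi)=H(b)-H(a)\quad\text{and}\quad
|D^k\Phi|\leq C(\eps+\sqrt\eps)\,\ell^{m-k}\ \text{ for }0\leq k\leq m .
\]
\end{proposition}

\begin{proof}
For $s\in[0,1]$ set
\[
g(s):=\ell^{-m}f(a+\ell s),\qquad p(s):=\ell^{1-m}T_a'(a+\ell s),\qquad
B:=\ell^{-2m}\cA(a,b).
\]
Then $|g'-p|\leq\eps$ by \eqref{taylor}. Also
$V_\lambda(a,b)=\ell^{2m}(|\lambda|+\int_0^1|\lambda p|)$, so \eqref{hyp} holds.
Take $\phi$ from Lemma~\ref{linear}. By \eqref{expand}, the area still missing is
\[
R:=S(g)+B-S(g+\phi)
=\Big(B-\int_0^1\phi\wedge p\Big)-\int_0^1\phi\wedge(g'-p)-S(\phi),
\]
so $|R|\leq C(\eps+\eps^2)$. Lemma~\ref{loops}, applied to $g+\phi$ and $R$,
gives $\psi$ with
\[
S(g+\phi+\psi)=S(g)+B,\qquad\|\phi+\psi\|_{C^m}\leq C(\eps+\sqrt\eps).
\]
The function $\Phi(t):=\ell^m(\phi+\psi)((t-a)/\ell)$ obeys the stated bounds,
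and
\[
S_a^b(f+\Phi)=\ell^{2m}S(g+\phi+\psi)=S_a^b(f)+\cA(a,b)=H(b)-H(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
By Condition~1 and Theorem~\ref{whitney}, there are $C^m$ maps $f$ and $h$ on
$\R$ extending $F$ and $H$. By Condition~3, Proposition~\ref{dual} and
Lemma~\ref{compare},
\begin{equation}\label{small}
\|\cA(a,b)\|_{a,b}\to0 .
\end{equation}
Let $(a_n,b_n)$ be the components of $[\min K,\max K]\setminus K$. Let $\Phi_n$
be given by Proposition~\ref{gap} on $(a_n,b_n)$, and extend it by zero. If there
are infinitely many components, then $b_n-a_n\to0$, and hence
$\|\Phi_n\|_{C^m}\to0$ by \eqref{small}. As the supports are disjoint, the series
$\sum_n\Phi_n$ converges in the $C^m$ norm. Each term vanishes near $K$, so
\[
\hat f:=f+\sum_n\Phi_n
\]
is a $C^m$ map which extends $F$. With $t_0:=\min K$, define
\[
\hat h(t):=H(t_0)+S_{t_0}^t(\hat f),\qquad t\in\R .
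\]
Then $\hat h'=\frac12\hat f\wedge\hat f'$ is of class $C^{m-1}$, so
$(\hat f,\hat h)$ is a $C^m$ horizontal curve. The Leibniz rule and Condition~2
give $D^k\hat h=H^k$ on $K$ for $1\leq k\leq m$.

It remains to check that $\hat h=H^0$ on $K$. The $C^1$ map $w:=\hat h-h$
satisfies $w(t_0)=0$ and $w'=0$ on $K$. For every $n$, the choice of $\Phi_n$
gives
\[
\int_{a_n}^{b_n}w'=S_{a_n}^{b_n}(\hat f)-\big(H(b_n)-H(a_n)\big)=0 .
\]
If $t\in K$, then $[t_0,t]\setminus K$ is a union of some of the intervals
$(a_n,b_n)$. Therefore $w(t)=\int_{t_0}^tw'=0$, that is, $\hat h(t)=H^0(t)$.
\end{proof}

\begin{remark}\label{general}
Every step~$2$ Carnot group with $r$ generators is isomorphic to $\R^r\times Z$
for a nonzero subspace $Z\subseteq W$, with $x\wedge y$ in \eqref{law} replaced
by its orthogonal projection $\pi(x\wedge y)$ onto $Z$. Theorem~\ref{main} holds
in this group, for $Z$-valued $H$, if $\pi$ is applied to the right side of
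\eqref{leibniz} and Condition~3 is replaced by
\[
\sup_{0\neq\lambda\in Z}\frac{|\langle\lambda,A(a,b)\rangle|}{V_\lambda(a,b)}\to0 .
\]
To see this, let $\lambda$ range over $Z$, and replace $S$ by $\pi S$ in the
definitions of $\cA$, $R$ and $\hat h$ and in the conclusion of
Proposition~\ref{gap}. Lemma~\ref{compare} remains true because
$\langle\lambda,\pi B\rangle=\langle\lambda,B\rangle$ for $\lambda\in Z$. The
proof of Lemma~\ref{linear}, carried out in $Z$, gives
$B=\mu+\pi\int_0^1\phi\wedge p$ with the same bounds. Lemma~\ref{loops} is used
as it stands, followed by $\pi$. Proposition~\ref{dual} is not needed, and the
rest is unchanged.
\end{remark}

\begin{thebibliography}{PSZ}

\bibitem[Bu]{Bu} J.~R. Bunch, \emph{A note on the stable decomposition of
skew-symmetric matrices}, Math. Comp. 38 (1982), 475--479.

\bibitem[CPS]{CPS} M. Capolli, A. Pinamonti and G. Speight, \emph{A $C^m$ Lusin
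approximation theorem for horizontal curves in the Heisenberg group}, Calc. Var.
Partial Differential Equations 60 (2021), Paper No.~49.

\bibitem[Co]{Co} J.-M. Coron, \emph{Control and Nonlinearity}, Mathematical
Surveys and Monographs 136, American Mathematical Society, 2007.

\bibitem[JS]{JS} N. Juillet and M. Sigalotti, \emph{Pliability, or the Whitney
extension theorem for curves in Carnot groups}, Anal. PDE 10 (2017), 1637--1661.

\bibitem[LS]{LS} E. Le Donne and G. Speight, \emph{Lusin approximation for
horizontal curves in step $2$ Carnot groups}, Calc. Var. Partial Differential
Equations 55 (2016), no.~5.

\bibitem[PSZ]{PSZ} A. Pinamonti, G. Speight and S. Zimmerman, \emph{A $C^m$
Whitney extension theorem for horizontal curves in the Heisenberg group}, Trans.
Amer. Math. Soc. 371 (2019), 8971--8992.

\bibitem[Sh]{Sh} H. Shibahara, \emph{A $C^m$ Whitney extension theorem for
horizontal curves in free step $2$ Carnot groups}, arXiv:2308.01991 (2023).

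\bibitem[W]{W} H. Whitney, \emph{Analytic extensions of differentiable functions
defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\bibitem[Z]{Z} S. Zimmerman, \emph{The Whitney extension theorem for $C^1$,
horizontal curves in the Heisenberg group}, J. Geom. Anal. 28 (2018), 61--83.

\end{thebibliography}

\end{document}
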